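\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bD}{{\bf D}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bN}{{\bf N}}
\newcommand{\rk}{{\sf r}}
\newcommand{\cl}{{\sf cl}}
\newcommand{\dom}{{\sf dom}}
\newcommand{\sdom}{{\sf sdom}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title{Strongly Stable Matchings under Matroid Constraints\\
with $O(n\sqrt{r}\log n)$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kamiyama proved that the many-to-one strongly stable matching problem with a
matroid constraint is solvable in polynomial time. We solve it
deterministically with $O(n\sqrt r\log 2r)$ independence queries, where $n$ is
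the number of edges and $r$ is the maximum size of a matching. The algorithm
extends to two arbitrary matroids and to non-uniform stability, where it needs
$O(n\sqrt r\log n)$ queries if one of the matroids has a rank oracle. This
equals the best published rank-query bound for matroid intersection, which
reduces to the problem. For laminar constraints the running time is
$O(n\sqrt r\log n)$.
\end{abstract}

\section{Introduction}

A two-sided market with strict preferences always has a stable
matching~\cite{GS62}. For preferences with ties, Irving~\cite{I94} distinguished
three notions of stability, according to what an unmatched pair needs in order
to upset a matching. Under weak stability, both members must gain. Under
super-stability, it is enough that neither loses. Under strong stability, one
must gain and the other must not lose. Matchings of the last two kinds need not
exist, so the task is to find one or to report that there is none.

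Fleiner~\cite{F03} replaced capacities by matroids, which also cover nested
quotas. Kamiyama~\cite{K22a} gave a polynomial-time algorithm for strong
stability in the many-to-one model, where doctors are assigned to hospitals
subject to one matroid. Later he treated two arbitrary matroids and non-uniform
stability, a notion that contains both strong stability and
super-stability~\cite{K26}. The algorithm of~\cite{K22a} rejects edges in
rounds. There may be linearly many rounds, and each calls matroid intersection
and, in general, submodular function minimization. The algorithm of~\cite{K26}
builds on the same techniques.

{\bf Our contribution.}
We show that all the rounds together can be done within the known bound for a
single matroid intersection. Let $n$ be the number of elements and $r$ the
maximum size of a common independent set. We give deterministic algorithms with
the following bounds (Theorems~\ref{thm:correct} and~\ref{thm:cost}).
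\begin{itemize}
\item In the model of~\cite{K22a}, $O(n\sqrt r\log 2r)$ independence queries.
\item In the model of~\cite{K26}, $O(n\sqrt r\log n)$ queries if one matroid has
a rank oracle and the other an independence oracle, and $O(n^2\log n)$ queries
if both have only independence oracles.
\item For two laminar matroids, $O(n\sqrt r\log n)$ time.
\end{itemize}
The best published bound that we know for matroid intersection with rank oracles
is $O(n\sqrt r\log n)$~\cite{CLSSW19}. Any improvement of the exponent $3/2$ that
our first bound has for $r=\Theta(n)$ would improve that bound as well
(Appendix~\ref{app:reduction}). We do not prove an unconditional lower bound.

The usual way to obtain a factor $\sqrt r$ is to find many augmenting paths in
one phase. This is not available here, since each rejection determines the next
proposals. We recast the problem as maintaining a partition of the elements into
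independent sets of two matroids, which change online by quotients. We repair
the partition by a search that prefers elements with small labels, and prove
that the labels never exceed $O(\sqrt r)$.

Several ingredients come from earlier work. Growing sets of proposed and
rejected elements appear in~\cite{F03}. Rejecting overdemanded sets goes back
to~\cite{I94}, and splitting a matroid along tie classes is taken
from~\cite{K22a,K26}. Our labels satisfy conditions like those in the
push-relabel algorithms of Frank and Mikl\'os~\cite{FM12}. The idea of
preferring rarely visited vertices, so that each is visited only a square-root
number of times, is due to Bosek, Leniowski, Sankowski, and Zych~\cite{BLSZ14},
who used it for online bipartite matching. Our main technical step is to make
it work for two arbitrary matroids under quotients.

{\bf Related work.}
Kavitha, Mehlhorn, Michail, and Paluch~\cite{KMMP07} find a strongly stable
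matching of a bipartite graph $(V,E)$ in $O(|V||E|)$ time.
See~\cite{IMS03,Kunysz19} for capacities, \cite{OM20} for student-project
allocation, and~\cite{K22b} for super-stability under matroid constraints.
Buchbinder, Gupta, Hathcock, Karlin, and Sarkar~\cite{BGHKS24} bound the number
of changes needed to maintain the intersection of a matroid with a partition
matroid whose parts arrive online. Huang and Kobayashi~\cite{HK26} use ideas from
stable matchings to approximate matroid intersection.

\section{Preliminaries}

We write $F+e$ for $F\cup\{e\}$ and $F-e$ for $F\setminus\{e\}$. The rank
function, closure, dual, restrictions, and contractions of a matroid $\bM$ are
denoted by $\rk_\bM$, $\cl_\bM$, $\bM^*$, $\bM|F$, and $\bM/F$;
see~\cite{O11}. A \emph{weak order} is a complete transitive relation
$\succsim$. Its \emph{classes} are the maximal sets of tied elements. We put
$F_{\succ e}:=\{f\in F\mid f\succ e\}$, and define $F_{\succsim e}$,
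$F_{\succ P}$, and $F_{\succsim P}$ for a class $P$ in the same way.

\subsection{Problem formulation}

An instance consists of matroids $\bD,\bH$ on a set $E$ of size $n$, weak orders
$\succsim_\bD,\succsim_\bH$ on $E$, and a subset $E^\circ\subseteq E$. Loops are
allowed. Let $r\ge1$ be the maximum size of a common independent set.

Let $I$ be a common independent set, $e\in E\setminus I$, and
$\bM\in\{\bD,\bH\}$. Then $e$ \emph{weakly} (resp.\ \emph{strongly})
\emph{blocks $I$ on $\bM$} if $I+e$ is independent in $\bM$, or $I+e-f$ is
independent in $\bM$ for some $f\in I$ with $e\succsim_\bM f$ (resp.\
$e\succ_\bM f$). The element $e$ \emph{blocks} $I$ if it weakly blocks $I$ on
both matroids and, unless $e\in E^\circ$, strongly blocks $I$ on at least one.
We call $I$ \emph{stable} if no element blocks it. This is the non-uniform
stability of~\cite{K26}. It is strong stability for $E^\circ=\emptyset$ and
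super-stability for $E^\circ=E$.

The \emph{many-to-one model} of~\cite{K22a} is the following special case. The
set $E$ consists of the edges of a bipartite graph between doctors and
hospitals, and $E^\circ=\emptyset$. The matroid $\bD$ allows one edge per doctor,
and $\succsim_\bD$ concatenates the doctors' preference lists. Only $\bH$ is
given by an oracle.

For a matroid $\bM$ with a weak order $\succsim$, define
\[
\dom_\bM(F):=\{e\mid e\in\cl_\bM(F_{\succsim e})\},\qquad
\sdom_\bM(F):=\{e\mid e\in\cl_\bM(F_{\succ e})\}.
\]
Looking at fundamental circuits, we see that a common independent set $I$ is
stable if and only if every $e\in E\setminus I$ satisfies one of the following.
\begin{itemize}
\item[\bf (S1)] $e\in\sdom_\bD(I)$.
\item[\bf (S2)] $e\in\sdom_\bH(I)$.
\item[\bf (S3)] $e\notin E^\circ$ and $e\in\dom_\bD(I)\cap\dom_\bH(I)$.
\end{itemize}
If $F\subseteq\dom_\bM(G)$, then $F_{\succ e}\subseteq\cl_\bM(G_{\succ e})$ for
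every $e$, and so $\sdom_\bM(F)\subseteq\sdom_\bM(G)$. If $I$ is independent in
$\bM$, then $I\cap\sdom_\bM(I)=\emptyset$.

\subsection{Basics of matroids}

Let $\bM,\bN$ be matroids on the same set. We call $\bN$ a \emph{quotient} of
$\bM$ if $\cl_\bM(F)\subseteq\cl_\bN(F)$ for every $F$. Equivalently,
$\rk_\bM-\rk_\bN$ is nondecreasing under inclusion. The relation is preserved
by direct sums and by deleting or contracting the same set, and it is reversed by
duality~\cite[Section~7.3]{O11}. If the ranks of $\bM$ and $\bN$ differ by at
most one, then this also survives deletion, contraction, and duality. In that case
an independent set of $\bM$ contains at most one circuit of $\bN$.

We use the binary search of~\cite{N19,CLSSW19}. Suppose that $J$ contains exactly
one circuit $C$. Then $J\setminus A$ is independent if and only if $A$ meets $C$.
So the first element of $C$ in an ordered subset of $J$, if there is one, can be
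found with $O(\log 2|J|)$ independence tests.

\subsection{Matroids defined by weak orders}

Let $\bM$ be a matroid on $E$ with a weak order. For $F\subseteq E$, let
$\bM\lr F$ be the direct sum of the matroids $(\bM/F_{\succ P})|P$ over all the
classes $P$. Its ground set is $E$, and its restriction to $F$ is the matroid
used in~\cite{K22a}.

\begin{lemma}\label{lem:layers}
The following statements hold.
\begin{enumerate}
\item[(1)] The set of loops of $\bM\lr F$ is $\sdom_\bM(F)$.
\item[(2)] The rank of $F$ in $\bM\lr F$ is $\rk_\bM(F)$. A subset of $F$ that is
independent in $\bM\lr F$ is independent in $\bM$. If $I\subseteq F$ spans $F$ in
$\bM\lr F$, then $F\subseteq\dom_\bM(I)$.
\item[(3)] Let $x\notin F$. Then $\bM\lr{F+x}$ is a quotient of $\bM\lr F$. At
most one class $P$, called the \emph{critical class} of $(F,x)$, satisfies
$x\in\cl_\bM(F_{\succsim P})\setminus\cl_\bM(F_{\succ P})$. The restrictions of
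the two matroids to $F$ agree outside this class, and their ranks differ by at
most one.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is the definition. In (2), the ranks
$\rk_\bM(F_{\succsim P})-\rk_\bM(F_{\succ P})$ of the summands telescope. The
other two claims follow by induction over the classes, starting from the best.

In (3), the summand of a class $P$ changes only if $x$ is better than $P$. It
then changes by contracting $x$ in $\bM/F_{\succ P}$. This has no effect on
$F\cap P$ if $x$ is a loop of $\bM/F_{\succ P}$ or is not spanned there by
$F\cap P$. Otherwise $P$ is the critical class, and the rank of $F\cap P$ drops
by one.
\end{proof}

\section{Algorithm}

\subsection{Subroutine}

The subroutine works with two matroids $\bM_1,\bM_2$ on a set $V$. We write
$\rk_i,\cl_i$ for their rank functions and closures. A set is
\emph{partitionable} if it is the union of an independent set of $\bM_1$ and an
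independent set of $\bM_2$. We keep a partition $(J_1,J_2)$ of $V$ with $J_i$
independent in $\bM_i$, and integer labels $\ell(e)\ge0$. Put
$L_j:=\{e\in V\mid \ell(e)\ge j\}$. The labels are \emph{valid} if
\begin{equation}\label{eq:valid}
L_{j+1}\subseteq\cl_i(J_i\cap L_j)\qquad(j\ge0,\ i=1,2).
\end{equation}

An \emph{update of side $s$} replaces $\bM_s$ by a quotient in which $J_s$
contains at most one circuit. After each update we run
Algorithm~\ref{alg:repair}, which uses the following terms. An element $e$ is
\emph{free} if, for some $i$, we have $e\notin J_i$ and $J_i+e$ is independent in
$\bM_i$. If $e$ is not free, then it has a fundamental circuit
$C_i(e)\subseteq J_i+e$ for each $i$ with $e\notin J_i$. The elements of these
circuits other than $e$ are its \emph{neighbors}. These terms always refer to the
sets $J_1,J_2$ as they are just after Step~\ref{st:evict}.

\begin{algorithm}[ht]
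If $J_s$ is independent in $\bM_s$, then halt.\\
Let $C$ be the circuit in $J_s$, and let $u\in C$ have minimum label. Remove $u$
from $J_s$.\label{st:evict}\\
Set $q:=0$, and visit $v_0:=u$.\\
\While{$v_q$ is not free and some visited element has an unvisited neighbor}{
 Among all such neighbors choose $v_{q+1}$ with minimum label, and visit it.\\
 Its \emph{parent} is the earliest visited element of which it is a neighbor.\\
 Set $q:=q+1$.
}
\eIf{$v_q$ is free, say for the index $i$ {\rm (success)}}{
 Shift to $v_q$, and then add $v_q$ to $J_i$.\\
 For all $t<q$ at once, set
 $\ell(v_t):=\max\{\ell(v_t),\,1+\max_{t'>t}\ell(v_{t'})\}$.
}{
 Put $Z:=\{v_0,\dots,v_q\}$. Contract $Z$ in $\bM_1$ and $\bM_2$, remove it from
 $V,J_1,J_2$, and report $Z$ (failure).
}
\caption{${\sf Repair}(s)$}\label{alg:repair}
\end{algorithm}

The \emph{shift} to a visited element $v$ is the usual exchange along a path. Let
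$u=w_0,\dots,w_p=v$ be the path in which each element is the parent of the next.
For $a=p-1,\dots,0$, take the index $i$ for which $w_{a+1}\in C_i(w_a)$, and
replace $w_{a+1}$ by $w_a$ in $J_i$.

For a successful search we use the following notation. Here $\ell,L_j$ refer to
the old labels and $\ell',L'_j$ to the new ones. Put
\[
k:=\max_t\ell(v_t),\qquad
W_j:=\{v_t\mid \ell(v_{t'})\ge j\text{ for some }t'>t\},\qquad
K_j:=L_j\cup W_j .
\]
Then $W_j=\emptyset$ for $j>k$, and
\begin{equation}\label{eq:levels}
L'_{j+1}=L_{j+1}\cup W_j\subseteq K_j\subseteq L'_j .
\end{equation}
For $j\le k$, consider the last visited element of label at least $j$. The set
visited before it is exactly $W_j$, and it has minimum label among the unvisited
neighbors of $W_j$. Hence
\begin{equation}\label{eq:closed}
\text{no element of $W_j$ is free, and all neighbors of elements of $W_j$ lie in $K_j$.}
\end{equation}

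\begin{lemma}\label{lem:repair}
An update followed by Algorithm~\ref{alg:repair} restores a partition into
independent sets and keeps the labels valid. If $J_1$ spanned $\bM_1$ before,
then it still does. If $Z$ is reported, then before the contraction we have
$\rk_1(Z)+\rk_2(Z)=|Z|-1$, and $V-v$ is partitionable for every $v\in Z$.
\end{lemma}
\begin{proof}
An update only enlarges closures, so it preserves \eqref{eq:valid}.
Step~\ref{st:evict} changes no set $\cl_s(J_s\cap L_j)$, because $u\in L_j$
implies $C\subseteq L_j$.

Consider the shift to a visited element $v$. By the choice of parents,
$C_i(w_a)$ contains no $w_c$ with $c>a+1$. So $C_i(w_a)-w_a$ is still contained
in $J_i$ when $w_a$ enters $J_i$. Every replacement therefore keeps $J_i$
independent and $\cl_i(J_i)$ unchanged. In particular, $V-v$ is partitionable.
In the case of success, we obtain a partition of $V$ into independent sets.

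We check validity after a success. Before the shift, \eqref{eq:valid} and
\eqref{eq:closed} give $L'_{j+1}\subseteq\cl_i(J_i\cap K_j)$. Suppose that the
shift removes an element $w_{a+1}\in K_j$ from $J_i$. Then its parent $w_a$ lies
in $W_j$, so $C_i(w_a)\subseteq K_j$ by \eqref{eq:closed}. Hence the shift never
shrinks $\cl_i(J_i\cap K_j)$. Since $K_j\subseteq L'_j$, the new labels are valid.

In the case of failure, no element of $Z$ is free, and $Z$ contains all
neighbors of its elements. So $J_i\cap Z$ is a base of $\bM_i|Z$ for $i=1,2$.
These two bases partition $Z-u$, which gives the rank formula. Moreover,
$J_i\setminus Z$ is independent in $\bM_i/Z$, and \eqref{eq:valid} passes to the
contractions. Finally, none of the operations above destroys the property that
$J_1$ spans $\bM_1$.
\end{proof}

\subsection{Description of the algorithm}

We first modify the instance in two ways, neither of which changes the stable
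sets.

First, we greedily find a maximal common independent set. Its size $g$ satisfies
$g\le r\le 2g$. We truncate $\bH$ to rank at most $\rho:=2g+1$. This is harmless,
since the definition of stability involves only sets of size at most $r+1$.

Second, we find a base of $\bD$, and add to $E$ a set $E_0$ consisting of one
copy of each of its elements. A copy is parallel to its original in $\bD$ and is
a loop in $\bH$. The set $E_0$ is disjoint from $E^\circ$ and forms a new best
class in both orders. The copies always satisfy (S2). Now $|E|\le2n$.

The \emph{refined order} arises from $\succsim_\bD$ by splitting each class $P$
into a better class $P\cap E^\circ$ and a worse class $P\setminus E^\circ$. The
matroid $\bD\lr X$ is always formed with the refined order, whereas $\dom_\bD$
and $\sdom_\bD$ refer to the original order.

The algorithm keeps three sets. The set $Y$ consists of the proposed elements,
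and $R$ of the rejected elements. The set $X$ consists of the elements whose
rejection, if any, has not yet been processed. Some elements of $E^\circ$ are
\emph{marked}. The subroutine is run on
\[
V:=E\setminus R,\qquad
\bM_1:=\bigl(\bD\lr X|(V\setminus E^\circ)\bigr)^*\oplus\bN,\qquad
\bM_2:=\bH\lr Y/R .
\]
Here $\bN$ is the matroid on $V\cap E^\circ$ in which marked elements are loops
and unmarked elements are coloops. Whenever the subroutine reports $Z$, we add
$Z$ to $R$. By the formulas above, this contracts $Z$ in both matroids, as the
subroutine requires. Algorithm~\ref{alg:main} gives the whole procedure.

\begin{algorithm}[ht]
Set $X:=E$, $Y:=E_0$, $R:=E_0$, $J_1:=V$, and $J_2:=\emptyset$.\\
Set all labels to $0$, and leave all elements unmarked.\\
\While{$X\cap R\neq\emptyset$}{
 Choose $x\in X\cap R$.\\
 \ForEach{$y\in E\setminus(Y\cup\sdom_\bD(X-x))$\label{st:new}}{
  Set $Y:=Y+y$, and call ${\sf Repair}(2)$.\label{st:y}\\
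  If $y\in E^\circ$, then mark $y$ and call ${\sf Repair}(1)$.\label{st:mark}
 }
 Set $X:=X-x$, and call ${\sf Repair}(1)$.\label{st:x}
}
If $\rk_\bH(Y)\le\rk_\bD(X)$, then output $J_2$. Otherwise, output {\bf null}.
\caption{Main algorithm}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:invariants}
Throughout Algorithm~\ref{alg:main}, all visited elements lie in $Y$, and
\[
E\setminus X\subseteq R\subseteq Y,\qquad J_2\subseteq Y,\qquad
E\setminus Y\subseteq\sdom_\bD(X).
\]
Every call of the subroutine follows an update, and there are $O(n)$ calls.
After each call, $J_1$ is a base of $\bM_1$ and $|J_2|\le\rho$.
\end{lemma}
\begin{proof}
Initially $E\setminus E_0\subseteq\sdom_\bD(X)$, so $V$ is a base of $\bM_1$.
The inclusions $E\setminus X\subseteq R$ and $E\setminus Y\subseteq\sdom_\bD(X)$
are maintained by construction. An element outside $Y$ is thus a loop of
$\bD\lr X$, and it is unmarked. In either summand it is a coloop of $\bM_1$.
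A visited element comes from $J_2$ or lies in a circuit of $\bM_1$, so by
induction it belongs to $Y$. Only visited elements enter $R$ or $J_2$.

Step~\ref{st:y} is an update by Lemma~\ref{lem:layers}(3) with $F=Y$, because
$J_2\cup R\subseteq Y$. Step~\ref{st:mark} turns one coloop into a loop.
Step~\ref{st:x} is an update by Lemma~\ref{lem:layers}(3) with
$F=X-x\supseteq V$ and duality. Each element causes at most three calls.
The last statement follows from Lemmas~\ref{lem:repair} and~\ref{lem:layers}(2).
\end{proof}

\section{Correctness}

\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg:main} outputs {\bf null} if and only if there is no stable
set. Otherwise its output $I$ is stable, and every stable set is contained in
$\dom_\bD(I)$.
\end{theorem}

In the many-to-one model, the last statement says that $I$ is optimal for every
doctor. We derive the theorem from the next two lemmas. The first is proved in
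Section~\ref{sec:reject}.

\begin{lemma}\label{lem:reject}
Let $S$ be stable. Throughout the algorithm, $S\subseteq V$ and
$Y\subseteq\dom_\bH(S)$.
\end{lemma}

\begin{lemma}\label{lem:output}
At termination, the set $I:=J_2$ satisfies $X\subseteq\dom_\bD(I)$. If
$\rk_\bH(Y)\le\rk_\bD(X)$, then $I$ is stable.
\end{lemma}
\begin{proof}
At termination $X=V$, and every element of $Y\cap E^\circ$ is marked. Since $J_1$
is independent in $\bM_1$, the set $I\setminus E^\circ$ spans
$X\setminus E^\circ$ in $\bD\lr X$. An element of $X\cap E^\circ$ either is
marked, and hence lies in $I$, or lies outside $Y$, and hence is a loop of
$\bD\lr X$. So $I$ spans $X$ in $\bD\lr X$. Lemma~\ref{lem:layers}(2) gives
$X\subseteq\dom_\bD(I)$.

Since $I$ is independent in $\bH\lr Y/R$ and $I\cup R\subseteq Y$, we obtain
\[
\rk_\bD(X)\le|I|\le\rk_\bH(Y)-\rk_{\bH\lr Y}(R).
\]
Assume that $\rk_\bH(Y)\le\rk_\bD(X)$. Then $I$ is a base of $\bD|X$ and of
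$\bH\lr Y|Y$, and $R$ consists of loops of $\bH\lr Y$. By
Lemma~\ref{lem:layers}, $I$ is a common independent set,
$Y\subseteq\dom_\bH(I)$, and $R\subseteq\sdom_\bH(Y)\subseteq\sdom_\bH(I)$.

Let $e\in E\setminus I$. If $e\notin Y$, then
$e\in\sdom_\bD(X)\subseteq\sdom_\bD(I)$, which is (S1). If $e\in R$, then (S2)
holds. Otherwise $e\in X\cap Y$. Then $e\notin E^\circ$, since marked elements of
$X$ lie in $I$. So (S3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
If $S$ is stable, then Lemma~\ref{lem:reject} gives $S\subseteq X$ and
$\rk_\bH(Y)\le|S|\le\rk_\bD(X)$. All the claims now follow from
Lemma~\ref{lem:output}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reject}}\label{sec:reject}

Put $T:=\sdom_\bH(S)$. We prove by induction that
\begin{equation}\label{eq:reject}
R\subseteq T,\qquad Y\cap\sdom_\bD(S)=\emptyset .
\end{equation}
This implies the lemma. Indeed, $S\cap T=\emptyset$ gives $S\subseteq V$, and
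each element of $Y\setminus S$ satisfies (S2) or (S3).

Initially \eqref{eq:reject} holds, because $E_0$ is the best class and consists
of loops of $\bH$ and non-loops of $\bD$. When $y$ is added to $Y$, we have
$S\subseteq V\subseteq X-x$ and $y\notin\sdom_\bD(X-x)$. So
$y\notin\sdom_\bD(S)$.

It remains to show that a reported set $Z$ lies in $T$. Consider the moment
before $Z$ is contracted. Put $T':=T\cap V$ and $U:=V\setminus(T\cup S)$.

First, $S$ is independent in $\bM_2/T'=\bH\lr Y/T$. Let $P$ be a class of
$\succsim_\bH$. Both $Y_{\succ P}$ and $T\cap P$ lie in $\cl_\bH(S_{\succ P})$,
and $S\cap P$ is independent in $\bH/S_{\succ P}$. So $S\cap P$ remains
independent when $Y_{\succ P}\cup(T\cap P)$ is contracted.

Second, $U$ is independent in $\bM_1/T'$. An element of $U\cap E^\circ$ satisfies
(S1). By \eqref{eq:reject} it lies outside $Y$, so it is a coloop of $\bM_1$. An
element $e\in U\setminus E^\circ$ satisfies (S1) or (S3), so
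$e\in\dom_\bD(S)$. Let $P$ be its refined class. Every element of $S$ that is at
least as good as $e$ for $\succsim_\bD$ lies in $P$ or in a better refined class.
As $S\subseteq X$, the set $S\cap P$ spans $e$ in $\bD\lr X$. Thus
$S\setminus E^\circ$ spans $\bD\lr X|((S\cup U)\setminus E^\circ)$. Its
complement $U\setminus E^\circ$ is therefore independent in the dual of this
matroid, which is the first summand of $\bM_1/T'$.

Now suppose that $v\in Z\setminus T$. By Lemma~\ref{lem:repair},
$T'\subseteq V-v$ is partitionable. Adding $U$ to the first part and $S$ to the
second shows that $V$ is partitionable. This contradicts
$\rk_1(Z)+\rk_2(Z)<|Z|$. \qed

\section{Complexity}

\begin{theorem}\label{thm:cost}
One can find a stable set, or decide that there is none, deterministically and in
polynomial time within each of the following bounds.
\begin{enumerate}
\item[(1)] $O(n\sqrt r\log n)$ rank queries to $\bD$ and $O(n\sqrt r\log 2r)$
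independence queries to $\bH$. In particular, $O(n\sqrt r\log 2r)$ independence
queries suffice in the many-to-one model.
\item[(2)] $O(n\sqrt r\log n)$ time, if $\bD$ and $\bH$ are laminar matroids given
by forests of size $O(n)$.
\item[(3)] $O(n^2\log n)$ independence queries to $\bD$ and $\bH$.
\end{enumerate}
\end{theorem}

We first bound the labels, then the number of search steps, and then prove the
three statements.

\subsection{The labels are small}

For $A\subseteq V$ put $h(A):=\rk_1(A)+\rk_2(A)-|A|$. This function is
nonnegative whenever $V$ is partitionable, and an update never increases it. The
next lemma says that the decrease caused by an update pays for enlarging a set
by the elements that the search has exhausted.

\begin{lemma}\label{lem:drop}
Consider a call that reaches Step~\ref{st:evict}. Let $h$ and $h'$ be the
functions just before and just after the update. Let $A,K\subseteq V$ with
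$C\subseteq K$. Assume that every element of $K\setminus A$ is not free and has
all its neighbors in $K$. Then $h'(A\cup K)\le h(A)-1$.
\end{lemma}
\begin{proof}
Write $\rk_i$ and $\rk'_i$ for the ranks before and after the update. Let $B_i$
be the set of elements of $K\setminus A$ that were in $J_i$ before
Step~\ref{st:evict}. Then $B_1,B_2$ partition $K\setminus A$. After the update,
each element of $B_{3-i}$ is spanned in $\bM_i$ by its neighbors in $J_i$, and
these lie in $A\cup B_i$. Hence $\rk'_i(A\cup K)=\rk'_i(A\cup B_i)$.

The set $A\cup B_s$ contains $C$, whose rank dropped in the update. Since
$\rk_s-\rk'_s$ is nondecreasing, the rank of $A\cup B_s$ dropped too. Therefore
\[
\rk'_1(A\cup K)+\rk'_2(A\cup K)\le \rk_1(A\cup B_1)+\rk_2(A\cup B_2)-1
\le\rk_1(A)+\rk_2(A)+|K\setminus A|-1 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:labels}
Put $b:=\lceil\sqrt{2\rho}\,\rceil+1=O(\sqrt r)$. No label ever exceeds $2b$.
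\end{lemma}
\begin{proof}
We show that the following statement holds after every call, for every $j\ge b$.
\begin{itemize}
\item[$(\star_j)$] There is a set $A$ with $L_j\subseteq A\subseteq V$ and
$h(A)\le\max\{0,2b-j\}$.
\end{itemize}

Statement $(\star_b)$ follows from validity alone. For $1\le j<b$, the set
$A_j:=L_{j+1}\cup(J_1\cap L_j)$ contains $L_b$. By \eqref{eq:valid}, we have
$\rk_1(A_j)=|J_1\cap L_j|$ and $\rk_2(A_j)\le|J_2\cap L_{j-1}|$. Also,
$|A_j|=|J_1\cap L_j|+|J_2\cap L_{j+1}|$. Hence
\[
\sum_{j=1}^{b-1}h(A_j)\le\sum_{j=1}^{b-1}
\bigl(|J_2\cap L_{j-1}|-|J_2\cap L_{j+1}|\bigr)\le2\rho\le b(b-1),
\]
and some $A_j$ has $h(A_j)\le b$.

For the other statements we use induction on the calls. Initially
$A=\emptyset$ works. If a call halts in its first step, then the same sets work.

Suppose that the call reports $Z$. Apply Lemma~\ref{lem:drop} with $K=Z$. Since
$h'(Z)=-1$, the value of $A\setminus Z$ after the contraction is
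$h'(A\cup Z)-h'(Z)\le h(A)$. The remaining labels do not change, so every
$(\star_j)$ is preserved.

Suppose that the call succeeds, and let $j\ge b$. We establish $(\star_{j+1})$. If
$j>k$, then $L'_{j+1}=L_{j+1}$, and the old set for $(\star_{j+1})$ still works.
If $j\le k$, take the old set $A$ for $(\star_j)$. We have $C\subseteq K_j$. For
$u\in W_j$ this follows from \eqref{eq:closed}. Otherwise $\ell(u)\ge j$, and it
follows from the choice of $u$. Moreover, $K_j\setminus A\subseteq W_j$. So
\eqref{eq:closed} and Lemma~\ref{lem:drop} give
\[
0\le h'(A\cup K_j)\le h(A)-1,
\]
where the first inequality holds because the call succeeded. This forces $j<2b$
and $h'(A\cup K_j)\le2b-j-1$. By \eqref{eq:levels}, the set $A\cup K_j$ contains
$L'_{j+1}$, which proves $(\star_{j+1})$.

The last argument also shows that $k<2b$ in every successful call. A label that
changes becomes at most $k+1\le2b$.
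\end{proof}

\subsection{The number of probes}

A \emph{probe} of a visited element $e$ decides whether $e$ is free. If it is
not, the probe returns an unvisited neighbor of $e$ with minimum label, or states
that there is none.

\begin{lemma}\label{lem:probes}
All the searches together can be carried out with $O(n\sqrt r)$ probes.
\end{lemma}
\begin{proof}
We probe each element $e$ when it is visited, and let its \emph{key} be the label
of the returned neighbor ($\infty$ if there is none). The key remains a lower
bound on the labels of the unvisited neighbors of $e$. By validity, it is at
least $\ell(e)-1$.

To choose the next element, take a visited $e$ of minimum key, preferring the
earliest one, and probe it again. If the label returned equals the key, then we
visit the returned element. It has minimum label among all unvisited neighbors,
and the tie-breaking rule makes $e$ its parent. Otherwise we raise the key of $e$
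to the label returned, or to $\infty$, and repeat. The search fails when all keys
are infinite. Each visited element thus accounts for at most two probes, plus one
for each raise of its key.

In a failing search, a key is raised at most $2b+1$ times by
Lemma~\ref{lem:labels}. The visited elements leave $V$ for good. So failing
searches use $O(nb)$ probes in total.

Consider a successful search. If the key of $e$ is raised from the value
$\kappa$, then the next visited element has label at least $\kappa$. So
$e\in W_\kappa$ and $\ell'(e)\ge\kappa+1$. Hence the key of $e$ is raised at most
$\ell'(e)-\ell(e)+1$ times. A visited element whose label does not increase is
the last visited element with that label, so there are at most $2b+1$ of them.
The search therefore uses $O\bigl(b+\sum_e(\ell'(e)-\ell(e))\bigr)$ probes. There
are $O(n)$ searches, and the labels increase by $O(nb)$ in total.
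\end{proof}

\subsection{Proof of Theorem~\ref{thm:cost}(1)}

The preprocessing takes $O(n)$ queries. Each circuit of $\bM_1$ or $\bM_2$ lies
in one class, so we only need independence tests within a class. Elements of
$E^\circ$ need no queries in $\bM_1$. For a refined class $P$ disjoint from
$E^\circ$, a set $F\subseteq V\cap P$ is independent in $\bM_1$ if and only if
deleting $F$ from $X_{\succ P}\cup(V\cap P)$ preserves its rank in $\bD$. This
takes two rank queries.

For $\bH$, order $Y$ by classes from best to worst, with the elements of $R$ first
in each class. We maintain the greedy base $B$ of $\bH|Y$ for this order. When an
element $e$ enters $Y$ or $R$, it is inserted or moves forward. If $e\in B$, the
base does not change. Otherwise we add $e$ to $B$, and if this creates a circuit,
we remove its last element. This takes $O(\log2r)$ queries, since $|B|\le\rho$.
A set $F\subseteq V\cap P$ is independent in $\bM_2$ if and only if
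$F\cup B_{\succ P}\cup(B\cap R\cap P)$ is independent in $\bH$.

By binary search, a probe now takes $O(\log n)$ rank queries to $\bD$ and
$O(\log2r)$ independence queries to $\bH$. The same holds for finding $u$ in
Step~\ref{st:evict}, once we know which class to examine. After marking $y$, we
have $u=y$. In the other two updates, Lemma~\ref{lem:layers}(3) shows that only
the critical class can contain a circuit. For $\bH$, this is the class of the
worst element other than $y$ in the fundamental circuit of $y$ for the old base
$B$. For $\bD$, we find it by binary search over the classes with rank queries.

It remains to list the elements in Step~\ref{st:new} of
Algorithm~\ref{alg:main}. Put $F:=X-x$. These elements lie in
$F\cap\sdom_\bD(F+x)$ but not in $\sdom_\bD(F)$. By Lemma~\ref{lem:layers} for
the original order $\succsim_\bD$, they all lie in the critical class $P$ of
$(F,x)$. A set $G\subseteq P\setminus Y$ contains one of them if and only if
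$\rk_\bD(F_{\succ P}\cup G)>\rk_\bD(F_{\succ P})$. So each is found with
$O(\log n)$ rank queries.

Together with Lemma~\ref{lem:probes}, this proves the bounds. In the many-to-one
model, $\rk_\bD$ counts doctors and needs no oracle. \qed

\subsection{Proof of Theorem~\ref{thm:cost}(2)}

Henzinger, Liu, Vondr\'ak, and Zheng~\cite{HLVZ23} maintain a maximum-weight base
of a laminar matroid under insertions and deletions of weighted elements in
$O(\log n)$ time per operation. Our preprocessing preserves laminarity. We use
three copies of their structure. Each linear order below is encoded by distinct
positive weights with $O(\log n)$ bits, and moving one element changes the greedy
base in $O(1)$ elements.

The first copy stores $\bH|Y$, with the classes ordered from best to worst. Within
a class we place, in this order,
\begin{enumerate}
\item[(a)] the elements of $R$,
\item[(b)] the visited elements of $J_2$,
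\item[(c)] the element being probed, if it is outside $J_2$,
\item[(d)] the unvisited elements of $J_2$, by nonincreasing label, and
\item[(e)] the remaining elements.
\end{enumerate}
After (a), the greedy algorithm works in $\bM_2$. So the greedy base contains
the elements in (b)--(d) if they are independent in $\bM_2$, and otherwise misses
exactly the last element of their unique circuit. After an update, the missing
element is a valid choice of $u$. In a probe of $e$, it is an unvisited neighbor
of minimum label, or $e$ itself if there is no unvisited neighbor in $J_2$.

The second copy stores $\bD^*$, using the fact that its greedy base is the
complement of the greedy base of $\bD$ for the reverse order. We place
$E\setminus X$ first, and then the refined classes from worst to best. Each
class is arranged as above, with $J_1$ in place of $J_2$. On a class $P$ disjoint
from $E^\circ$, after (a), the greedy algorithm works in
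$((\bD/X_{\succ P})|(V\cap P))^*=\bM_1|(V\cap P)$. So the same rules apply.

The third copy stores $\bD|(X-x)$, with the original classes ordered from best to
worst and the elements outside $Y$ first in each class. Step~\ref{st:new} still
has an element to process exactly when the greedy base contains an element
outside $Y$, and any such element may be processed next.

Each probe, visit, and update moves $O(1)$ elements, and the keys are kept in a
heap. Lemma~\ref{lem:probes} gives the bound. \qed

\subsection{Proof of Theorem~\ref{thm:cost}(3)}

We treat $\bH$ as in the proof of (1). For $\bD$, in every iteration we recompute
a greedy base of $X-x$ for the refined order. With $O(n)$ queries, this yields
$\sdom_\bD(X-x)$ and an independence test within each class of $\bD\lr{X-x}$. Put
$B':=V\setminus(J_1\cup E^\circ)$. Whenever $J_1$ is a base of $\bM_1$, the set
$B'$ is a base of $\bD\lr X|(V\setminus E^\circ)$. This includes the moment after
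Step~\ref{st:evict}. After $x$ is removed from $X$, the circuit $C$, if it
exists, consists of the elements of $V\setminus E^\circ$ that $B'$ no longer spans.
So it is found with $O(n)$ queries. For $e\in B'$ and $f\in J_1\setminus E^\circ$,
we have $f\in C_1(e)$ if and only if $e$ lies in the fundamental circuit of $f$
for $B'$.

We change the labeling rule to use exact distances, as in~\cite{N19,CLSSW19}.
Consider the digraph with arcs from each non-free element to its neighbors. Let
$d(e)$ be the distance from $e$ to a free element. Apart from $u$, paths alternate
between $J_1$ and $J_2$, so finite distances are at most $2\rho+1$. Right after
Step~\ref{st:evict}, we set $\ell(e):=\min\{d(e),2\rho+2\}$ for all $e$. These
labels are valid. They are at least the old ones, because valid labels vanish on
free elements and drop by at most one along an arc. The proofs of
Lemma~\ref{lem:repair} and Theorem~\ref{thm:correct} therefore still apply.

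We compute the distances layer by layer. Since $J_1$ spans $\bM_1$, layer $0$ is
found by one test in $\bM_2$ per element. Given layer $j\le2\rho$, we find layer
$j+1$ in two ways.
\begin{itemize}
\item For each unassigned $e\in J_1+u$ with old label at most $j+1$, one query
tests whether $C_2(e)$ meets layer $j$. If so, binary search finds such a
neighbor. The number of negative tests of $e$ is at most the increase of its label.
\item For each $f\in J_1\setminus E^\circ$ in layer $j$, binary search lists the
unassigned elements of its fundamental circuit for $B'$.
\end{itemize}
This takes $O(n\log n)$ queries plus the total increase of the labels. It also
gives a shortest path from $u$ to a free element, if there is one. Visiting the
elements of this path in order is a legal search, and it changes no label. If
there is no such path, then $Z$ is the set reachable from $u$. We find it with
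$O(n)$ queries for each of its elements. The total is
$O(n^2\log n+n\rho+n^2)=O(n^2\log n)$. \qed

\section{Conclusion}

With a rank oracle on one side, and in particular in the many-to-one model,
strong stability can be decided within the best published query bound for matroid
intersection with rank oracles. Two questions remain. Our algorithm is not a
black-box reduction, and we do not know whether every faster algorithm for matroid
intersection yields a faster one for strong stability. We also do not know whether
a subquadratic number of queries suffices when both matroids have only
independence oracles.

\appendix

\section{A Reduction from Matroid Intersection}\label{app:reduction}

Suppose that $\bD$ and $\bH$ have no loops, $E^\circ=\emptyset$, and all elements
are tied in both orders. Then (S1) and (S2) never hold, so the stable sets are
exactly the common bases. The many-to-one model already contains matroid
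intersection in the following sense.

\begin{proposition}
Suppose that the many-to-one problem with at most $n$ edges can be solved with
$Q(n)$ independence queries. Then a maximum common independent set of two matroids
on $m\ge2$ elements can be found with $O((Q(2m)+m)\log m)$ rank queries.
\end{proposition}
\begin{proof}
By truncation and binary search on the size, it suffices to find a common base of
two matroids $\bN_1,\bN_2$ of equal rank on a set $U$ of size $m$, or to decide that
there is none. Take $U$ as the set of doctors, and join every doctor to two
hospitals. Let $\bH$ be the direct sum of $\bN_1^*$ on the edges of the first
hospital and $\bN_2$ on the edges of the second. Delete the loops of $\bH$, and
let every preference be a single tie. Then $\bH$ has rank $m$, and an independence
query to $\bH$ takes $O(1)$ rank queries to $\bN_1$ and $\bN_2$.

A matching is strongly stable if and only if it spans both $\bD$ and $\bH$. Such a
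matching has $m$ edges, so it partitions $U$ into a base of $\bN_1^*$ and a base of
$\bN_2$. The second part is then a common base of $\bN_1$ and $\bN_2$. Conversely,
every common base gives such a matching.
\end{proof}

\end{document}
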